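# A short proof of Julia's generalized Stokes theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julia proved Stokes' theorem for pointwise Lipschitz forms with singularities on weakly regular integral currents, using gauge integration. We give a direct proof. By gluing finitely many Lipschitz forms, we approximate the given form uniformly and its differential in $L^1$. The same proof allows bi-Lipschitz charts in place of $C^1$ charts, which answers a question of Julia.

## 1. Introduction

### The theorem

Let $1\le m\le n$. We use the standard notation for currents [Fe]. Rectifiable and integral currents have compact support. We write $T_X=T\llcorner X$ and $\partial T_X=\partial(T_X)$, and $[\![A]\!]$ is the current of integration over $A\subset\mathbb R^m$. The open $r$-neighbourhood of a point or set $P$ is $B(P,r)$.

A *form* is a map with values in $\Lambda^{m-1}\mathbb R^n$. For an $m$-current $T$ and a form $\omega$ on $\operatorname{spt}T$, put
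$$
d_T\omega=\langle d\omega,\vec T\rangle,\qquad 
\partial T(\omega)=\int\langle\omega,\overrightarrow{\partial T}\rangle\,d\|\partial T\| .
$$
The meaning of $d\omega$ is recalled in Section 2. The form $\omega$ is *pointwise Lipschitz at $x$* if $|\omega(y)-\omega(x)|=O(|y-x|)$ as $y\to x$ in $\operatorname{spt}T$.

An integral current $T$ has a *bi-Lipschitz chart* at $x\in\operatorname{spt}T$ if, in some neighbourhood of $x$, it coincides with $\theta\,\phi_\#[\![A]\!]$. Here $\theta$ is a nonzero integer, $A\subset\mathbb R^m$ is a bounded set of finite perimeter, and $\phi:\overline A\to\mathbb R^n$ is bi-Lipschitz.

A set is *disposable* in $T$ if it has Borel neighbourhoods $U_k$, not necessarily open, with
$$
\|T\|(U_k)\to0\qquad\text{and}\qquad\sup_k\mathbf M(\partial T_{U_k})<\infty .
$$
It is *strongly disposable* if they can be chosen so that also $\mathbf M(\partial T_{U_k})\to0$.

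**Theorem 1.** *Let $T$ be an integral $m$-current in $\mathbb R^n$ with a bi-Lipschitz chart at every point of $\operatorname{spt}T\setminus F$, where $F$ is disposable in $T$. Let $\omega$ be a form on $\operatorname{spt}T$ such that:*

1. *$\omega$ is bounded, and is continuous on $\operatorname{spt}T\setminus E_0$, where $E_0$ is strongly disposable in $T$;*
2. *$\omega$ is pointwise Lipschitz at every point of $\operatorname{spt}T\setminus(E_\omega\cup F)$, where $E_\omega$ is $\mathcal H^{m-1}$ $\sigma$-finite;*
3. *$d_T\omega\in L^1(\|T\|)$.*

*Then*
$$
\partial T(\omega)=\int d_T\omega\,d\|T\|. \tag{1}
$$

Julia calls $T$ *weakly regular* if the set $E_T$ of points without a chart of class $C^1$ is disposable. His main theorem [J1, Theorem A] is the case $F=E_T$ of Theorem 1.

### Previous work

For $m=n$ the result is due to Pfeffer [P1, P2], who needs continuity and the pointwise Lipschitz condition only at points of positive upper density of $\|T\|$. His book [P3] treats that case by dyadic partitions within Lebesgue integration. For $m=1$, Julia [J2] has a version for all integral currents. Related formulas come from nonabsolutely convergent integrals based on partitions of unity [JK, KMP] or on packings of balls [KM, Ku]. In particular, [KM] treats metric currents.

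The only proof of Julia's theorem that I know is his own. It compares both sides of (1) with Riemann sums, and has these ingredients:

- the Cousin–Howard lemma for sets of finite perimeter, which is quoted and rests on an approximation theorem of Tamanini and Giacomelli;
- its transfer to currents, through continuous additive functions of subcurrents and tagged families of controlled shape;
- a Saks–Henstock lemma;
- a derivation lemma at the points where $\omega$ is differentiable;
- a separate estimate on the null set where $\omega$ is pointwise Lipschitz but not differentiable;
- a limiting argument that removes the disposable sets.

The derivation lemma uses continuity of $\vec T$. For this reason Julia asks, just after his Theorem A, whether bi-Lipschitz charts suffice.

### What is new

We replace the first five ingredients by the following theorem. Its proof takes about a page, and it involves neither the chart hypothesis nor the boundary of $T$.

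**Theorem 2.** *Let $T$ be a rectifiable $m$-current with support $K$. Let $\omega$ be a continuous form on $K$ that is pointwise Lipschitz at every point of $K\setminus E$, where $E\subset K$ is $\mathcal H^{m-1}$ $\sigma$-finite. Suppose that $d_T\omega\in L^1(\|T\|)$ and that each $x\in E$ satisfies*
$$
\sup_{r>0}\ r^{-m}\,\|T\|(B(x,r))<\infty. \tag{2}
$$
*Then for every $\varepsilon>0$ there is a Lipschitz form $\alpha$ on $\mathbb R^n$ with*
$$
\sup_K|\alpha-\omega|+\int|d_T\alpha-d_T\omega|\,d\|T\|\le\varepsilon. \tag{3}
$$
*Consequently (1) holds if $\mathbf M(\partial T)<\infty$.*

The idea is to cover each closed set $Z$ on which $\omega$ is uniformly pointwise Lipschitz by a *single* thin neighbourhood, instead of by many small cells. The error is then confined to the shell $\{0<\operatorname{dist}(\cdot,Z)<2r\}$. This shell decreases to the empty set, however irregular $Z$ is.

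The other devices are classical. The sets $Z$ come from the usual proof of Stepanov's theorem [Fe, 3.1.8–9]. Ordering cutoff functions by size is the device of Harvey and Polking [HP]. The gluing is in the manner of Meyers and Serrin [MS]; see also [AM]. Using continuity to absorb a set of $\sigma$-finite measure goes back to Besicovitch [B]. Section 4 follows the idea of Julia's limiting argument [J1, §4.1] and proves it in full.

The proof uses no result of Julia or Pfeffer. The textbook facts it needs are stated where they are used.

## 2. Lipschitz forms

Let $T$ be a rectifiable $m$-current, $K=\operatorname{spt}T$ and $\mu=\|T\|$. By rectifiability, $\mu$ is concentrated on countably many disjoint Borel sets $M_l\subset K$, each contained in an $m$-dimensional $C^1$ graph $\Gamma_l$ of bounded slope. On $M_l$ we have $\mu\ll\mathcal H^m$, and $\vec T$ is tangent to $\Gamma_l$.

At points of $M_l$ we take differentials along $\Gamma_l$ in the approximate sense, that is, disregarding a set of density zero. An ordinary differential along $K$, as used in [J1], gives the same value of $d_T\omega$ at almost every point where it exists. Also $d_{T_X}\omega=d_T\omega$ almost everywhere on $X$. Rademacher's theorem and Lebesgue's density theorem on $\Gamma_l$ give two standard facts.

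- If $\beta$ is a Lipschitz form on $\mathbb R^n$, then $d_T\beta$ exists $\mu$-a.e., is bounded, and obeys the Leibniz rule.
- If moreover $\omega=\beta$ on a Borel set $Z\subset K$, then $d_T\omega$ exists and equals $d_T\beta$ $\mu$-a.e. on $Z$.

For a bounded form $\omega$ on $K$ and $j\in\mathbb N$, let
$$
Z_j=\{x\in K:\ |\omega(y)-\omega(x)|\le j|y-x|\ \text{ for all }y\in K\}.
$$
These sets are closed. Since $\omega$ is bounded, their union is the set of points at which $\omega$ is pointwise Lipschitz. Discard the empty ones. Extend $\omega|_{Z_j}$ to a Lipschitz form $\beta_j$ on $\mathbb R^n$, by applying McShane's extension to each coefficient. Comparison with a nearest point of $Z_j$, and the second fact above, give
$$
|\beta_j-\omega|\le C_j\operatorname{dist}(\cdot,Z_j)\ \text{ on }K,
\qquad d_T\beta_j=d_T\omega\ \ \mu\text{-a.e. on }Z_j, \tag{4}
$$
where $C_j=j+\operatorname{Lip}\beta_j$. Disposable sets and $\mathcal H^{m-1}$ $\sigma$-finite sets are $\mu$-null. Hence $d_T\omega$ exists almost everywhere in both theorems.

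The next lemma is classical. We include its proof.

**Lemma 3.** *If $T$ is rectifiable and $\mathbf M(\partial T)<\infty$, then (1) holds for every Lipschitz form on $\mathbb R^n$.*

*Proof.* By linearity, consider $g\xi$, with $g$ a Lipschitz function and $\xi$ a constant unit $(m-1)$-covector. Mollify $g$ to obtain smooth functions $g_k\to g$ uniformly, with $\operatorname{Lip}g_k\le\operatorname{Lip}g$. Then (1) holds for $g_k\xi$ by the definition of $\partial T$, and $\partial T(g_k\xi)\to\partial T(g\xi)$.

In the coordinates of the graph $\Gamma_l$, the gradients of $g_k|_{\Gamma_l}$ are uniformly bounded and converge as distributions to the gradient of $g|_{\Gamma_l}$. They therefore converge weakly\* in $L^\infty$. Since $\mu\llcorner M_l$ has an integrable density,
$$
\int_{M_l}\langle dg_k\wedge\xi,\vec T\rangle\,d\mu\longrightarrow\int_{M_l}\langle dg\wedge\xi,\vec T\rangle\,d\mu .
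$$
These integrals are bounded in absolute value by $(\operatorname{Lip}g)\,\mu(M_l)$, so we may sum over $l$. ∎

## 3. Proof of Theorem 2

A *patch* is a triple $(P_i,r_i,\alpha_i)$ consisting of a nonempty set $P_i\subset K$, a radius $r_i>0$, and a Lipschitz form $\alpha_i$ on $\mathbb R^n$. Put $H_i=K\cap B(P_i,2r_i)$. A countable family of patches *covers* a set if the open sets $B(P_i,r_i)$ do. The *cost* of the family is
$$
\sup_i\sup_{H_i}|\alpha_i-\omega|
\;+\;\int\sup_i\big(\mathbf 1_{H_i}|d_T\alpha_i-d_T\omega|\big)\,d\mu
\;+\;\sum_i\frac2{r_i}\int_{H_i}|\alpha_i-\omega|\,d\mu .
$$
Passing to a subfamily does not increase the cost. The cost of a countable union of families is at most the sum of their costs.

**Step 1. A cover of $K$ of cost at most $\varepsilon$ yields a form satisfying (3).**

By compactness we may assume that the family is finite. Order it so that $r_1\ge\dots\ge r_N$. Put $h_0=0$ and
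$$
\varphi_i=\min\Big\{1,\Big(2-\frac{\operatorname{dist}(\cdot,P_i)}{r_i}\Big)^+\Big\},\qquad
h_i=\max\{\varphi_1,\dots,\varphi_i\},\qquad
\psi_i=h_i-h_{i-1}.
$$
Then $0\le\psi_i\le\varphi_i$, and $\sum_i\psi_i=h_N=1$ near $K$.

The ordering gives $\operatorname{Lip}h_i\le1/r_i$, and hence $\operatorname{Lip}\psi_i\le2/r_i$. On $K\setminus H_i$ the function $\psi_i$ takes its minimum value $0$, so its differential vanishes wherever it exists. Thus
$$
|d\psi_i|\le\frac2{r_i}\mathbf 1_{H_i}\qquad\mu\text{-a.e.}
$$

The form $\alpha=\sum_i\psi_i\alpha_i$ is Lipschitz. Since $\sum_i\psi_i=1$ and $\sum_i d\psi_i=0$,
$$
\begin{aligned}
\alpha-\omega&=\sum_i\psi_i(\alpha_i-\omega)&&\text{on }K,\\
d_T\alpha-d_T\omega&=\sum_i\psi_i\,(d_T\alpha_i-d_T\omega)+\sum_i\big\langle d\psi_i\wedge(\alpha_i-\omega),\vec T\big\rangle&&\mu\text{-a.e.}
\end{aligned}
$$
The three terms of the cost bound, respectively, the supremum norm of the first sum and the $L^1$ norms of the other two. This gives (3).

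**Step 2. Each $Z_j$ has covers of arbitrarily small cost.**

Use the single patch $(Z_j,r,\beta_j)$. By (4), its cost is at most
$$
2C_jr+\int_{\{0<\operatorname{dist}(\cdot,Z_j)<2r\}}\big(|d_T\beta_j-d_T\omega|+4C_j\big)\,d\mu .
$$
The integrand is integrable and independent of $r$. The domain decreases to the empty set as $r\downarrow0$. So the cost tends to $0$.

**Step 3. The set $E$ is a countable union of sets with covers of arbitrarily small cost.**

By $\sigma$-finiteness and (2), $E$ is a countable union of sets $E'$, each with a constant $a$ such that
$$
\mathcal H^{m-1}(E')<\infty,\qquad \mu(B(x,r))\le ar^m\quad\text{for all }x\in E',\ r>0 .
$$
Fix such an $E'$. By the definition of Hausdorff measure, there is $b<\infty$ such that, for every $\delta>0$, we can cover $E'$ by countably many balls $B(x_i,r_i)$ with
$$
x_i\in E',\qquad 0<r_i\le\delta,\qquad \sum_i r_i^{m-1}\le b .
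$$
Use the patches $(\{x_i\},r_i,\omega(x_i))$, whose forms are constant. Then $\sum_i\mu(H_i)/r_i\le2^mab$, and so $\mu(\bigcup_iH_i)\le2^mab\,\delta$. If $\rho$ is the modulus of continuity of $\omega$ on the compact set $K$, the cost is at most
$$
(1+2^{m+1}ab)\,\rho(2\delta)+\int_{\bigcup_iH_i}|d_T\omega|\,d\mu .
$$
This tends to $0$ with $\delta$.

**Conclusion.** The countably many sets $Z_j$ and $E'$ cover $K$. Enumerate them, cover the $k$-th at cost at most $2^{-k}\varepsilon$, and apply Step 1 to the union of these families. This proves (3).

If $\mathbf M(\partial T)<\infty$, then Lemma 3 applied to $\alpha$, together with (3), gives
$$
\Big|\partial T(\omega)-\int d_T\omega\,d\mu\Big|\le\varepsilon\,\big(\mathbf M(\partial T)+1\big).
$$
Letting $\varepsilon\to0$ proves (1). ∎

## 4. Proof of Theorem 1

It remains to cut away $F$ and $E_0$. We use three textbook facts.

**(A) Slicing** [Fe, 4.2.1]. If a rectifiable current has finite boundary mass, then so does its restriction to $B(x,r)$, for every $x$ and almost every $r$.

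**(B) Sets of finite perimeter** [AFP, §§3.3, 3.5]. Let $\partial_*A$ be the set of points at which $A\subset\mathbb R^m$ has neither density $0$ nor density $1$. If $A$ is bounded and has finite perimeter, then $\partial[\![A]\!]$ is rectifiable and $\|\partial[\![A]\!]\|=\mathcal H^{m-1}\llcorner\partial_*A$. If $A'$ also has finite perimeter, then so does $A\cap A'$. Directly from the definition, $\partial_*(A\cap A')\subset\partial_*A\cup\partial_*A'$.

**(C) Push-forward** [Fe, 4.1.14, 4.1.30]. Push-forward of rectifiable currents by a bi-Lipschitz map commutes with $\partial$, and preserves multiplicities and finiteness of the boundary mass.

Let $A$ be bounded and measurable, and let $\phi$ be bi-Lipschitz on $\overline A$. Applying (C) to $\phi$ and $\phi^{-1}$ shows that $\partial\phi_\#[\![A]\!]$ has finite mass if and only if $A$ has finite perimeter. In that case (B) and (C) give
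$$
\|\partial\phi_\#[\![A]\!]\|=\mathcal H^{m-1}\llcorner\phi(\partial_*A). \tag{5}
$$

The charts are used only in the following lemma.

**Lemma 4.** *Let $T$ and $F$ be as in Theorem 1.*

*(a) Condition (2) holds at every $x\in\operatorname{spt}T\setminus F$.*

*(b) If $X,Y$ are Borel sets and $\overline X\cap F=\emptyset$, then*
$$
\mathbf M(\partial T_{X\cap Y})\le\mathbf M(\partial T_X)+\mathbf M(\partial T_Y).
$$

*Proof.* (a) Take a chart $(\theta,A,\phi)$ at $x$. For small $r$,
$$
\|T\|(B(x,r))\le|\theta|\,(\operatorname{Lip}\phi)^m\,\mathcal L^m\big(\phi^{-1}(B(x,r))\big),
$$
and $\phi^{-1}(B(x,r))$ has diameter at most $2r\operatorname{Lip}(\phi^{-1})$. For the remaining $r$, use $\mathbf M(T)<\infty$.

(b) Assume that the right side is finite. It suffices to show that, near each point $x$, the current $\partial T_{X\cap Y}$ has finite mass and
$$
\|\partial T_{X\cap Y}\|\le\|\partial T_X\|+\|\partial T_Y\| \tag{6}
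$$
as measures. If $x\notin\overline X\cap\operatorname{spt}T$, then $T_{X\cap Y}$ vanishes near $x$.

Otherwise there is a chart $(\theta,A,\phi)$ at $x$. By (A), choose an open ball $W$ centred at $x$, inside the chart neighbourhood, such that $T_{X\cap W}$ and $T_{Y\cap W}$ have finite boundary mass. For $D\in\{X,Y,X\cap Y\}$ put $A_D=A\cap\phi^{-1}(D\cap W)$, so that $T_{D\cap W}=\theta\,\phi_\#[\![A_D]\!]$.

Then $A_X$ and $A_Y$ have finite perimeter, and so does $A_{X\cap Y}=A_X\cap A_Y$. The currents $\partial T_D$ and $\partial T_{D\cap W}$ agree in $W$, so (5) gives
$$
\|\partial T_D\|=|\theta|\,\mathcal H^{m-1}\llcorner\phi(\partial_*A_D)\qquad\text{in }W
$$
for all three sets $D$. Now (6) follows from $\partial_*A_{X\cap Y}\subset\partial_*A_X\cup\partial_*A_Y$. ∎

*Proof of Theorem 1.* Write $\mu=\|T\|$. Choose neighbourhoods $U_k$ of $F$ and $V_l$ of $E_0$ such that
$$
\mu(U_k)\to0,\qquad\sup_k\mathbf M(\partial T_{U_k})<\infty,\qquad\mu(V_l)+\mathbf M(\partial T_{V_l})\to0 .
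$$
The currents $\partial T$ and $\partial T_{V_l}$ agree in $\operatorname{int}V_l$. Hence the Borel set $\bigcap_l\operatorname{int}V_l\supset E_0$ is null for $\|\partial T\|$ and for every $\|\partial T_{V_l}\|$. Since $\omega$ is bounded, and continuous off this set, $\partial T(\omega)$ and $\partial T_{V_l}(\omega)$ are well defined.

Fix $l$, and put
$$
X_k=\mathbb R^n\setminus U_k,\qquad Y=\mathbb R^n\setminus V_l,\qquad S=T_Y,\qquad S_k=T_{X_k\cap Y}.
$$
We have $T_{X_k}=T-T_{U_k}$ and $S=T-T_{V_l}$. So Lemma 4(b) gives
$$
C:=\mathbf M(\partial S)+\sup_k\mathbf M(\partial S_k)<\infty .
$$

The compact set $\operatorname{spt}S$ misses $E_0$, so $\omega$ is continuous on it. Its subset $\operatorname{spt}S_k$ also misses $F$, and $\|S_k\|\le\mu$. By Lemma 4(a), Theorem 2 applies to $S_k$ with $E=E_\omega\cap\operatorname{spt}S_k$. Thus
$$
\partial S_k(\omega)=\int_{X_k\cap Y}d_T\omega\,d\mu. \tag{7}
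$$

For every smooth compactly supported form $\beta$,
$$
|\partial S(\omega)-\partial S_k(\omega)|\le C\sup_{\operatorname{spt}S}|\omega-\beta|+\mu(U_k)\sup|d\beta| .
$$
The first term can be made arbitrarily small by the choice of $\beta$, and the second then tends to $0$ as $k\to\infty$. So $\partial S_k(\omega)\to\partial S(\omega)$. Since $d_T\omega$ is integrable, letting $k\to\infty$ in (7) gives
$$
\partial T(\omega)-\partial T_{V_l}(\omega)=\int_{\mathbb R^n\setminus V_l}d_T\omega\,d\mu .
$$
Finally let $l\to\infty$. We have $|\partial T_{V_l}(\omega)|\le\mathbf M(\partial T_{V_l})\sup|\omega|\to0$ and $\mu(V_l)\to0$, and (1) follows. ∎

**Remark.** With $E=\emptyset$, Theorem 2 gives (1) on *every* integral current, for every everywhere pointwise Lipschitz form with $d_T\omega$ integrable. Condition (2) cannot be dropped, even when $E$ is a single point: this is shown by the example in [J1, Theorem B].
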